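\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

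\title[Peter--Weyl theorem for symmetric superspaces]{The Peter--Weyl theorem for symmetric superspaces of the general linear supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The representative functions on a compact symmetric space form a multiplicity-free sum of irreducible representations. On a symmetric superspace, they are not semisimple. We determine their structure for the pairs $(\GL(p+q|r+s),\GL(p|r)\times\GL(q|s))$ and $(\GL(m|n),\OSp(m|n))$, in any rank and any degree of atypicality. They form a multiplicity-free sum of rigid indecomposable modules, all of whose Loewy layers we compute. For the first family, we identify the module itself: it is a weight space of the topological field theory underlying annular Khovanov homology.
\end{abstract}

\keywords{Peter--Weyl theorem, symmetric superspace, Lie supergroup, Deligne category, Khovanov arc algebra, annular Khovanov homology.}
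\subjclass[2020]{Primary 17B10, 43A85; Secondary 22E45, 58C50, 57K18.}

\maketitle

\section*{Introduction}

Let $G$ be a complex reductive group and $K$ the fixed group of an involution. The algebra $\cO(G/K)$ of regular functions is the algebra of representative functions on the associated compact symmetric space. By the theorems of Peter--Weyl and Cartan--Helgason, it is the direct sum of the irreducible spherical representations, each taken once, and their highest weights are known. This is the starting point of harmonic analysis on such spaces.

With a view to harmonic analysis on symmetric superspaces, Alldridge and Schmittner \cite{AS} extended the Cartan--Helgason theorem to supergroup pairs of even type and to sufficiently high weights. For a supergroup, however, the irreducible spherical representations account only for the socle of $\cO(G/K)$. A Peter--Weyl theorem has to describe the indecomposable summands, which are in general infinite-dimensional, and the way in which they are built from simple modules.

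We prove such a theorem for $G=\GL(m|n)$. Up to the action on the centre, its reductive symmetric pairs fall into two families \cite{Ser}, \cite[\S1.4]{AS}, and we treat both. We do not assume that the pair is of even type.

The simple $G$-modules $L(a)$ are labelled by cup diagrams $a$, drawn below a number line. The blocks are labelled by cores $\gamma$, and the number $d$ of cups is the atypicality. First let $K=\GL(p|r)\times\GL(q|s)$, with $p-r\geq q-s$, and puncture the plane at the point $\xi=\frac12(p-r-q+s)$ of the number line. If the core is symmetric about the origin, close up $a$ by concentric caps. Call $a$ \emph{admissible} if all resulting lines enclose $\xi$. Let $e(a)$ be the number of circles which enclose $\xi$, and $t(a)$ the number of those which do not. Two further integers $f$ and $w$ are read off from the core, see \eqref{eq:fw}. Our main result is the following (Theorems \ref{thm:model} and \ref{thm:A}).

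\begin{theoa}
For $K=\GL(p|r)\times\GL(q|s)$, the $G$-module $\cO(G/K)$ is the part of weight $w$ of the annular Khovanov module. It decomposes as
\[
\cO(G/K)=\bigoplus_{\gamma\ \mathrm{symmetric}}\ \bigoplus_{\substack{|w|\leq k\leq d-f\\ k\equiv w\ (2)}}H_{\gamma,k},
\]
where the $H_{\gamma,k}$ are indecomposable, pairwise non-isomorphic, and rigid of Loewy length $d+f-k+1$. Only admissible $L(a)$ occur, and their multiplicities in the Loewy layers of $H_{\gamma,k}$ are the coefficients of
\[
(z+z^{-1})^{t(a)}\left[\binom{e(a)}{\frac{e(a)-k}2}-\binom{e(a)}{\frac{e(a)-k}2-1}\right].
\]
\end{theoa}

Here, \emph{rigid} means that the socle and radical series coincide. The index $k$ has no classical counterpart. It is a highest weight for an action of $\SL_2$ which commutes with $G$ and relates the different superspaces $G/K$ having the same $\xi$.

For the second family, the concentric caps are replaced by caps placed side by side, and the definitions of $f$, $t(a)$ and admissibility change accordingly (Theorem \ref{thm:B}).

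\begin{theob}
For $K=\OSp(m|n)$, every non-zero block of $\cO(G/K)$ is indecomposable and rigid of Loewy length $d+f+1$. Only admissible $L(a)$ occur, and their multiplicities in the Loewy layers are the coefficients of $(z+z^{-1})^{t(a)}$.
\end{theob}

In both cases, $\End_G\cO(G/K)$ is commutative. Thus, the Gelfand property survives the loss of semisimplicity.

The proof of Theorem A takes place in Deligne's category. We regard $G/K$ as a space of idempotent matrices $\pi$, and compare the equation $\pi^2=\pi$ with the equations $\pi^2=0$, $\tr\pi=1$. The latter have no solutions in matrices, but they define a non-zero algebra in Deligne's category, whose underlying object can be computed. The algebra of the idempotent turns out to be an associated graded of this object, for the very filtration that defines annular Khovanov homology. Theorem B rests on an identity between translation functors which comes from the isomorphism $V\cong V^*$ of $K$-modules.

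\bigskip\noindent
After \cite{AS}, Sherman \cite{Sh} determined the highest weights of the highest weight modules that admit a $K$-coinvariant. He also asked which finite-dimensional indecomposable modules admit one (Question A, \emph{loc.\ cit.}). For the first family, Corollary \ref{cor:all} turns this into an explicit system of linear equations. The work closest to ours is that of Sergeev and Veselov \cite{SV} on the second family. They match the finite-dimensional generalised eigenspaces of zonal functions with projective covers, and Lemma \ref{lem:dim} follows their use of Kac modules. Functions on particular superspaces were studied in the group case, see \cite{QS}, and in rank one \cite{ZZ,CMQSS,Cou}. Serganova and Sherman \cite{SS} decided when the constants split off from $\cO(G/K)$ for the first family; we recover this in Example \ref{ex:const}.

Our main tools are the arc algebras of Brundan and Stroppel \cite{BS1,BS2,BS4,BS5}. The annular theory is due to Asaeda, Przytycki and Sikora \cite{APS}, its description as an associated graded to Roberts \cite{Rob}, and its $\mathfrak{sl}_2$-symmetry to Grigsby, Licata and Wehrli \cite{GLW}. Its relation to symmetric superspaces appears to be new. We do not treat orthosymplectic or exceptional $G$.

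\bigskip\noindent
Section \ref{sec:pre} collects the known results that we use. Section \ref{sec:main} contains the precise statements and some consequences. We identify $\cO(G/K)$ with the annular module in Section \ref{sec:model}, and decompose the latter in Section \ref{sec:rigid}. Theorem B is proved in Section \ref{sec:osp}. An appendix contains a lemma on inverse limits.

\section{Preliminaries}\label{sec:pre}

\subsection{Cup diagrams and $G$-modules}

Let $G=\GL(m|n)$ over $\C$, with standard module $V$, and put $\delta=m-n$. By a $G$-module, we mean a rational one whose parity operator is $\mathrm{diag}(1_m,-1_n)\in G$. This element lies in all our subgroups $K$, so $\cO(G/K)=\cO(G)^K$ is such a module. We write $A=\C[x]/(x^2)$.

\begin{defin}
The elements of $\I=\Z+\frac{\delta+1}2$ are called \emph{vertices}. A \emph{core} marks finitely many vertices by $\times$ or $\circ$, in such a way that $\#{\times}-\#{\circ}=\delta$. The other vertices are \emph{free}. A \emph{diagram} $a$ consists of a core, a finite number $d(a)$ of cups below the number line joining pairs of free vertices, and downward rays at the remaining free vertices, all without crossings. Its \emph{level} is $d(a)+\#{\times}$.

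A \emph{saddle} from $a$ to $b$ takes two cups of $a$, or a cup and a ray, which bound a common region of the lower half-plane, and reconnects them across this region.
\end{defin}

To a dominant weight $\lambda$ for the standard Borel subgroup, attach the sets
\[
X=\bigl\{\lambda_i-i+\tfrac{\delta+1}2\bigm|1\leq i\leq m\bigr\},\qquad
Y=\bigl\{j-\lambda_{m+j}-\tfrac{m+n+1}2\bigm|1\leq j\leq n\bigr\}.
\]
Mark $X\setminus Y$ by $\times$ and $Y\setminus X$ by $\circ$, and let $X\cap Y$ be the set of left ends of cups. This labels the simple modules $L(a)$ and their projective covers $P(a)$ by the diagrams of level $m$. The blocks correspond to the cores with $d=m-\#{\times}\geq0$. A $G$-module $M$ is determined by the spaces $M(a)=\Hom_G(P(a),M)$, together with the action of the morphisms between the $P(a)$. We use the following results of \cite{BS1,BS2,BS4}.

\begin{enumerate}[label=(G\arabic*)]
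\item\label{G1} In the category of the $P(a)$, the space $\rad/\rad^2$ has a basis indexed by the saddles. Thus, a saddle from $a$ to $b$ gives a map $M(a)\to M(b)$. The algebra $\End P(a)\cong A^{\otimes d}$ is generated by the \emph{dots}, which are central endomorphisms of the block lying in $\rad^2$.
\item\label{G2} The module $P(a)$ has a filtration by Kac modules. Those which occur have the same core as $a$, and $X\cap Y$ consists of one end of each cup of $a$. Each of these occurs once.
\end{enumerate}

If $M$ is rigid of Loewy length $2\tau+1$, we put
\[
[M:L]_z=\sum\nolimits_i\,[\rad^iM/\rad^{i+1}M:L]\,z^{i-\tau}.
\]

\begin{rema}\label{rm:conn}
Two diagrams on a half-line with the same core and the same number of cups are connected by saddles: move all rays to the right of all cups, and then undo the nesting of the cups. Consequently, the same holds on a line.
\end{rema}

\subsection{Deligne's category}

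Let $\cD=\underline{\mathrm{Rep}}(\GL_\delta)$ be the additive Karoubi envelope of the oriented Brauer category. Its generator is again denoted by $V$. A \emph{presheaf} is a contravariant linear functor from $\cD$ to vector spaces, and we identify objects with the presheaves they represent.

For a pair of partitions $\nu=(\nu^L,\nu^R)$, let $\Delta(\nu)$ be the quotient of $S_{\nu^L}V\otimes S_{\nu^R}V^*$ by the Brauer diagrams in which some strand has both ends on the target. Put
\[
I_\wedge=\bigl\{\nu^L_i-i+\tfrac{\delta+1}2\bigm|i\geq1\bigr\},\qquad
I_\vee=-\bigl\{\nu^R_i-i+\tfrac{\delta+1}2\bigm|i\geq1\bigr\}.
\]
Label a vertex by $\times$ if it lies in both sets, by $\circ$ if it lies in neither, and otherwise by $\wedge$ or $\vee$ accordingly. We say that $\nu$ \emph{orients} $a$ if the cores agree, every cup joins a $\wedge$ to a $\vee$, and no ray labelled $\vee$ is to the left of a ray labelled $\wedge$.

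There are $2^{d(a)}$ such $\nu$. One of them, $\nu(a)$, contains all the others, and $a\mapsto\nu(a)$ is a bijection from diagrams to pairs of partitions. The labels of the rays depend only on $a$. The last ray labelled $\wedge$ and the first one labelled $\vee$ are the \emph{middle rays}. Replacing them by a cup is called \emph{closing}, and the inverse operation \emph{opening}.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The indecomposable objects $R(a)$ of $\cD$ are labelled by the diagrams of all levels; we write $M(a)=M(R(a))$ for a presheaf $M$. Every object is filtered by presheaves $\Delta(\nu)$. Both $\dim\Delta(\nu)(a)$ and the multiplicity of $\Delta(\nu)$ in $R(a)$ equal $1$ if $\nu$ orients $a$, and $0$ otherwise. The multiplicity of $\Delta(\nu)$ in $S_\lambda V\otimes S_\mu V^*$ is $\sum_\zeta c^\lambda_{\zeta\nu^L}c^\mu_{\zeta\nu^R}$. See \cite{CD,CW}. By unitriangularity, an object is determined by these multiplicities.
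\item\label{D2} The category of the $R(a)$ is given by the arc algebra $K(\delta)$. See \cite[Theorem 1.1]{BS5} and \cite[\S4.2]{Hir}, and also Remark \ref{rm:D2}.
\end{enumerate}

We spell out what \ref{D2} gives \cite{BS1,BS2}. The category is graded, and generated in degree one by the saddles, closings and openings. The space $\Hom(R(a),R(c))$ has a basis consisting of the $\nu$ which orient both $a$ and $c$. Glue the mirror image of $c$ on top of $a$. Then such a $\nu$ orients the resulting circles and lines. Write $1$ for an anticlockwise circle, $x$ for a clockwise circle, and $y$ for a line. If $\Hom(R(a),R(c))$ and $\Hom(R(b),R(c))$ are non-zero, then a saddle from $a$ to $b$ which merges or splits components acts by
\begin{equation}\label{eq:tqft}
\begin{gathered}
1\otimes1\mapsto1,\quad1\otimes x\mapsto x,\quad x\otimes x\mapsto0,\quad1\otimes y\mapsto y,\quad x\otimes y\mapsto0,\\
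1\mapsto1\otimes x+x\otimes1,\quad x\mapsto x\otimes x,\quad y\mapsto x\otimes y.
\end{gathered}
\end{equation}
Closing a line to a circle and opening a circle to a line act by
\begin{equation}\label{eq:open}
y\mapsto x,\qquad\text{and}\qquad1\mapsto y,\quad x\mapsto0.
\end{equation}

\subsection{The evaluation functor}

Let $\Psi$ be the tensor functor from $\cD$ to $G$-modules which sends $V$ to $V$.

\begin{enumerate}[label=(D\arabic*),start=3]
\item\label{D3} The functor $\Psi$ is full. It kills $R(a)$ if and only if the level of $a$ exceeds $m$, and $\Psi R(a)=P(a)$ if the level equals $m$. See \cite{CW}, \cite[\S8]{BS5} and \cite{Hei}.
\end{enumerate}

We extend $\Psi$ to presheaves so that it preserves direct sums and cokernels. For a presheaf $M$, let $M^>$ be the subpresheaf generated by the $M(b)$ with $b$ of level greater than $m$.

\begin{lem}\label{lem:eval}
For $a$ of level $m$, we have $(\Psi M)(a)=M(a)/M^>(a)$, naturally in $R(a)$. The images of the saddles under $\Psi$ generate the category of the $P(a)$.
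\end{lem}

\begin{proof}
Let $\phi$ be a morphism between tensor words in $V$ and $V^*$ with $\Psi\phi=0$. By duality, it corresponds to an element of the semisimple algebra $\End(V^{\otimes k})=\C[S_k]$. This element factors through a summand of $V^{\otimes k}$ killed by $\Psi$. Hence, $\phi$ also factors through an object killed by $\Psi$. Together with \ref{D3}, this proves the formula for representable $M$. Both sides preserve sums and cokernels, so it holds in general.

Between objects of level $m$, the kernel of $\Psi$ therefore lies in degrees $\geq2$. So the images of the saddles are non-zero modulo $\rad^2$, and they generate by \ref{G1}.
\end{proof}

For the first family, we always let the saddles act through these images.

\section{Statement of the main theorems}\label{sec:main}

\subsection{The first family}

Let $m=p+q$, $n=r+s$, and $K=\GL(p|r)\times\GL(q|s)$. Exchanging the factors if necessary, we assume that $\xi=\frac12(p-r-q+s)\geq0$. This point is not a vertex. A core or a diagram is \emph{symmetric} if it is invariant under $u\mapsto-u$. For a symmetric core $\gamma$, the origin is never a free vertex, and we set
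\begin{equation}\label{eq:fw}
f=\#\{\text{free vertices in }(0,\xi)\},\qquad
w=q-p+f+\#\{\times\text{ in }(-\xi,\xi)\}.
\end{equation}

Let $a$ be a diagram with symmetric core. Join each free vertex $u$ to $-u$ by a cap above the number line. The result is a union of circles and lines, the \emph{components} of $a$. A component \emph{encloses} $\xi$ if an odd number of its caps pass over $\xi$. A circle is \emph{essential} if it encloses $\xi$, and \emph{trivial} otherwise. Let $e(a)$ and $t(a)$ be the numbers of essential and trivial circles, and $\ell(a)$ the number of lines which do not enclose $\xi$. We call $a$ \emph{admissible} if it has level $m$, its core is symmetric, and $\ell(a)=0$.

\begin{defin}\label{dfn:ann}
Let $W$ have the basis $v_+,v_-$, of weights $+1,-1$. The \emph{annular Khovanov module} $\cA$ is given by
\[
\cA(a)=A^{\otimes t(a)}\otimes W^{\otimes e(a)}
\]
for admissible $a$, with one factor for each circle, and by $\cA(a)=0$ otherwise. A saddle between admissible diagrams acts by \eqref{eq:tqft} if no essential circle is involved, and otherwise by
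\begin{gather}
1\otimes v_\pm\mapsto v_\pm,\quad x\otimes v_\pm\mapsto0,\qquad v_\pm\mapsto x\otimes v_\pm,\label{eq:ann1}\\
v_\pm\otimes v_\mp\mapsto x,\quad v_\pm\otimes v_\pm\mapsto0,\qquad1\mapsto v_+\otimes v_-+v_-\otimes v_+,\quad x\mapsto0.\label{eq:ann2}
\end{gather}
\end{defin}

\begin{theo}\label{thm:model}
These data define a $G$-module $\cA$. In the block with core $\gamma$, the module $\cO(G/K)$ vanishes unless $\gamma$ is symmetric, and it is then isomorphic to the part of $\cA$ of weight $w$.
\end{theo}

\begin{theo}\label{thm:A}
We have $\cO(G/K)=\bigoplus_{\gamma,k}H_{\gamma,k}$, where $\gamma$ runs over the symmetric cores, $|w|\leq k\leq d-f$, and $k\equiv w\pmod2$. The module $H_{\gamma,k}$ is rigid of Loewy length $d+f-k+1$. Its composition factors have admissible diagrams $a$ with core $\gamma$, and
\[
[H_{\gamma,k}:L(a)]_z=(z+z^{-1})^{t(a)}\left[\binom{e(a)}{\frac{e(a)-k}2}-\binom{e(a)}{\frac{e(a)-k}2-1}\right].
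\]
The algebra $\End_GH_{\gamma,k}$ is local and commutative, and there are no non-zero morphisms between different summands.
\end{theo}

\subsection{The second family}\label{ss:osp}

Let $n$ be even and $K=\OSp(m|n)$, with even part $\mathrm O(m)\times\mathrm{Sp}(n)$. Given a core, group the free vertices into pairs of neighbours, so that far to the right, the pairs are $\{u,u+1\}$ with $u\in\frac{\delta+1}2+2\Z$. Join each pair by a cap. The core is \emph{tiled} if no $\times$ lies under a cap, and every maximal string of consecutive vertices $\circ$ which is not under a cap has even length.

A cap is \emph{marked} if the number of $\circ$ under it is even, and \emph{plain} otherwise. For this family, $f$ denotes the number of plain caps, and $t(a)$ the number of circles formed by $a$ and the caps. A diagram of level $m$ is \emph{admissible} if its core is tiled, every circle contains an even number of marked caps, and every line an odd number.

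\begin{theo}\label{thm:B}
We have $\cO(G/K)=\bigoplus_\gamma H_\gamma$, where $\gamma$ runs over the tiled cores with $f\leq d$. The module $H_\gamma$ is rigid of Loewy length $d+f+1$. Its composition factors have admissible diagrams $a$ with core $\gamma$, and
\[
[H_\gamma:L(a)]_z=(z+z^{-1})^{t(a)}.
\]
The algebra $\End_GH_\gamma$ is local and commutative.
\end{theo}

The \emph{proofs} of the three theorems occupy Sections \ref{sec:model}, \ref{sec:rigid} and \ref{sec:osp}, respectively. Before turning to them, we note some consequences.

\begin{coro}
For both families, $\End_G\cO(G/K)$ is commutative. In particular, the indecomposable summands of $\cO(G/K)$ are unique as subspaces.
\end{coro}

Frobenius reciprocity gives $\Hom_K(M,\C)=\Hom_G(M,\cO(G/K))$, and hence the following statement.

\begin{coro}\label{cor:all}
For the first family and any finite-dimensional $G$-module $M$, the space $\Hom_K(M,\C)$ is the space of families of linear maps $M(a)\to\cA(a)$ which take values in weight $w$ and commute with the saddles.
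\end{coro}

\begin{exa}\label{ex:const}
Consider the first family. The diagram of the trivial module has $|\delta|$ core vertices in the centre, surrounded by $d=\min(m,n)$ concentric cups. It has $e=d-f$ and $t=f$, so the constants lie in $H_{\gamma,d-f}$, which has Loewy length $2f+1$. Here, $f=0$ if $(p-r)(q-s)\geq0$, and $f=\min(|p-r|,|q-s|)$ otherwise. Thus, the constants split off exactly in the former case, in agreement with \cite{SS}.

For $\GL(2|2)/(\GL(1|1)\times\GL(1|1))$, the principal block is $\C\oplus H_{\gamma,0}$. The second summand is infinite-dimensional, has three layers, and contains another copy of $\C$ in its middle layer.
\end{exa}

\section{The functions form a weight space of the annular module}\label{sec:model}

In this section, we prove Theorem \ref{thm:model}. Put $\sigma=q-s$. For a partition $\lambda$, let
\[
Q_\lambda=S_\lambda V\otimes S_\lambda V^*\in\cD,\qquad N(\lambda)=\#\{i\geq1\mid\lambda_i\geq i-\sigma\}.
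\]
Adding a box to $\lambda$ raises $N$ by one if the box has content $-\sigma$, and leaves it unchanged otherwise. Since $\xi=\frac\delta2-\sigma$, the number $N(\lambda)$ counts the elements of $I_\wedge$ to the right of $\xi$ when $\nu^L=\lambda$.

We first assemble the \emph{proof}; its ingredients are supplied in the three subsections that follow.

\begin{proof}[Proof of Theorem \ref{thm:model}]
We construct a presheaf $T$ with an increasing filtration. By Propositions \ref{pro:gr} and \ref{pro:orbit}, we have $\cO(G/K)\cong\Psi(T_{\leq q}/T_{\leq q-1})$. By Proposition \ref{pro:T}, $T$ is isomorphic as a filtered presheaf to a presheaf $T'$ defined by diagrams. By Proposition \ref{pro:ann}, $\Psi(\mathrm{gr}\,T')=\cA$, and the piece of index $q$ is the part of weight $w$.
\end{proof}

\subsection{The generic idempotent}

Consider the symmetric algebra
\[
S=\bigoplus\nolimits_kS^k(V\otimes V^*)=\bigoplus\nolimits_\lambda Q_\lambda
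\]
of polynomials in a generic endomorphism $\pi$ of $V$. For $\alpha,\beta\in\C$, put
\[
B_{\alpha,\beta}=S/(\pi^2-\alpha\pi,\ \tr\pi-\beta),\qquad B=B_{1,\sigma},\qquad T=B_{0,1}.
\]

Draw each factor $\pi$ as a bead. The value of $S$ on a tensor word has a basis of Brauer diagrams from this word to the unit object, whose strands carry beads, together with closed loops carrying at least one bead each. The relations replace the algebra $\C[\pi]$ on each strand by $\C[\pi]/(\pi^2-\alpha\pi)$, and a loop with $i$ beads by $\alpha^{i-1}\beta$. So $B_{\alpha,\beta}$ has a basis of diagrams without loops and with at most one bead on each strand. In particular, its values have finite dimensions which do not depend on $(\alpha,\beta)$.

Let $B^j\subseteq B$ be the image of the sum of the $Q_\lambda$ with $N(\lambda)=j$, and $T_{\leq j}\subseteq T$ that of the sum of the $Q_\lambda$ with $N(\lambda)\leq j$.

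\begin{prop}\label{pro:gr}
We have $B=\bigoplus_jB^j$ and $B^j\cong T_{\leq j}/T_{\leq j-1}$. Moreover, if $\lambda\subseteq\rho$, then the image of $Q_\lambda$ in $T$ is contained in that of $Q_\rho$.
\end{prop}

\begin{proof}
Let $E_k$ be the internal endomorphism object of $V^{\otimes k}$. For $g\in\C[S_k]$, define morphisms
\[
\mu(g)\colon E_k\to S,\ Z\mapsto\tr(Zg\pi^{\otimes k}),\qquad\iota\colon E_k\to E_{k+1},\ Z\mapsto Z\otimes1_V.
\]
Let $\pr\colon\C[S_{k+1}]\to\C[S_k]$ discard the permutations outside $S_k$, and let $J=\sum_{i\leq k}(i,k+1)$ be the Jucys--Murphy element. The ideal defining $B_{\alpha,\beta}$ is the sum of the images of
\[
\mu(g)\iota-\mu\bigl(\pr((\beta+\alpha J)g)\bigr),\qquad k\geq0,\ g\in\C[S_{k+1}].
\]
Indeed, for $g\in S_k$, this morphism is $(\tr\pi-\beta)\mu(g)$. For $g=g'(k,k+1)g''$ with $g',g''\in S_k$, we have $\pr g=0$ and $\pr(Jg)=g'g''$, and the morphism is
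\[
Z\mapsto\tr\bigl(g''Zg'\,(\pi^{\otimes(k-1)}\otimes(\pi^2-\alpha\pi))\bigr).
\]

Let $\varepsilon_\lambda$ denote the central idempotents of the symmetric groups. It suffices to take $g\in\varepsilon_\lambda\varepsilon_\rho\C[S_{k+1}]$, where $\rho$ arises from $\lambda\vdash k$ by adding a box, of content $c$, say. Then $Jg=cg$, and the relation reads
\begin{equation}\label{eq:rel}
\mu(g)\iota=(\beta+\alpha c)\,\mu(\pr g).
\end{equation}
The left-hand side takes values in $Q_\rho$, and the right-hand side in $Q_\lambda$.

In $B$, the coefficient is $\sigma+c$, which vanishes exactly when $N(\rho)\neq N(\lambda)$. So the relations are homogeneous for $N$, and $B=\bigoplus_jB^j$. In $T$, the coefficient is $1$. Let $\theta_\lambda$ be the product of the numbers $\sigma+c$ over those boxes of $\lambda$ whose content $c$ differs from $-\sigma$. Map each $Q_\lambda$ with $N(\lambda)=j$ to $T_{\leq j}/T_{\leq j-1}$ by $\theta_\lambda$ times the natural map.

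This respects the relations of $B^j$. If $c\neq-\sigma$, the reason is that $\theta_\rho=(\sigma+c)\theta_\lambda$. If $c=-\sigma$, the relation is $\mu(g)\iota=0$, and in $T$, the morphism $\mu(g)\iota=\mu(\pr g)$ takes values in $T_{\leq j-1}$. We obtain surjections $B^j\to T_{\leq j}/T_{\leq j-1}$. They are bijective, since the values of $B$ and $T$ have the same dimensions.

Finally, $\pr(\varepsilon_\lambda\varepsilon_\rho)$ is central in $\varepsilon_\lambda\C[S_k]$, and its coefficient at the identity is positive. So it is a non-zero multiple of $\varepsilon_\lambda$, and the last claim follows from \eqref{eq:rel}.
\end{proof}

\begin{prop}\label{pro:orbit}
We have $\Psi B^q\cong\cO(G/K)$.
\end{prop}

\begin{proof}
The algebra $\Psi B$ consists of the functions on the superscheme of even idempotents of $V$ of supertrace $\sigma$. Over a local superalgebra, idempotents of equal rank are conjugate. Hence, $\Psi B=\prod_i\cO(G/K_i)$, where $K_i$ is the stabiliser of an idempotent of rank $i|i-\sigma$. In particular, $K_q=K$.

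By Pieri's rule, $I_j=\bigoplus_{j'\geq j}\Psi B^{j'}$ is a $G$-stable ideal. A non-zero $G$-stable ideal of $\cO(G/K_i)$ is the unit ideal: by Frobenius reciprocity, it contains a function which does not vanish at the base point, and the translates of this function have no common zero.

The image of $Q_\lambda$ in $\cO(G/K_i)$ is spanned by the matrix coefficients of $S_\lambda(\pi)$. It is non-zero if and only if $S_\lambda(\C^{i|i-\sigma})\neq0$. By the hook condition, this means $\lambda_{i+1}\leq i-\sigma$, that is, $N(\lambda)\leq i$. The rectangle with $i$ rows and $i-\sigma$ columns attains $N=i$. Therefore, $I_j=\prod_{i\geq j}\cO(G/K_i)$, and $\Psi B^q\cong I_q/I_{q+1}=\cO(G/K)$.
\end{proof}

\subsection{The annular filtration}

For a diagram $a$ of any level, let $T'(a)$ have as a basis the partitions $\nu$ such that $(\nu,\nu)$ orients $a$.

Let $\kappa$ be large, and let $\lambda_\kappa$ be the rectangle with $\kappa$ columns and $\kappa+\delta$ rows. For a symmetric core $\gamma$ within the window $|u|\leq\kappa+\frac{\delta-1}2$, let $c_\gamma$ be the diagram whose cups join $u$ to $-u$, for all free $u$ in the window. The pairs of partitions which orient one of the $c_\gamma$ are exactly the $(\nu,\nu)$ with $\nu\subseteq\lambda_\kappa$. Hence,
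\begin{equation}\label{eq:window}
T'(a)=\Hom\bigl(R(a),\textstyle\bigoplus_\gamma R(c_\gamma)\bigr)\quad\text{if }\nu(a)\subseteq(\lambda_\kappa,\lambda_\kappa).
\end{equation}

If $T'(a)\neq0$, then the core is symmetric, and each line of $a$ joins a ray labelled $\wedge$ to one labelled $\vee$. So the lines are nested, and the innermost one contains the middle rays. Conversely, suppose that the core is symmetric and the lines are nested, as is the case if $\ell(a)=0$. Orient the lines clockwise and the circles arbitrarily. The resulting labelling has $I_\vee=-I_\wedge$ and $\#{\times}-\#{\circ}=\delta$, so it belongs to a pair $(\nu,\nu)$. Thus, the basis of $T'(a)$ is given by the orientations of the circles.

A saddle between two different lines destroys the nesting, as does the opening of a cup which lies on a line. So all generators act by \eqref{eq:tqft} and \eqref{eq:open}, or by zero. This is independent of $\kappa$, and makes $T'$ into a presheaf. Let $T'_{\leq j}$ be spanned by the $\nu$ with $N(\nu)\leq j$.

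\begin{prop}\label{pro:ann}
The $T'_{\leq j}$ are subpresheaves, and $\Psi(\mathrm{gr}\,T')=\cA$. Under this identification, $\Psi(T'_{\leq q}/T'_{\leq q-1})$ is the part of weight $w$.
\end{prop}

\begin{proof}
On an essential circle, write $v_+$ and $v_-$ for $1$ and $x$, and let $\wt\nu$ be the total weight of a basis vector $\nu\in T'(a)$. Take a large window, with $F$ free vertices on each side of the origin. It contains $F-d(a)$ lines, of which $F-d(a)-\ell(a)$ enclose $\xi$. Among its $F-f$ free vertices to the right of $\xi$, the excess of $\wedge$ over $\vee$ is the total winding number around $\xi$, namely $\wt\nu-(F-d(a)-\ell(a))$. If $\chi$ is the number of $\times$ to the right of $\xi$, and $h=d(a)+\ell(a)$, then we obtain
\begin{equation}\label{eq:N}
2N(\nu)=2\chi-f+h+\wt\nu.
\end{equation}

A generator which involves both a line and an essential circle changes $h$ by $\pm1$. By \eqref{eq:tqft} and \eqref{eq:open}, it lowers the weight by one. So it preserves $N$ if it raises $h$, and lowers $N$ otherwise. All other generators preserve $h$. Their terms preserve the weight or lower it by two, and when essential circles are involved, the terms which preserve it are those in \eqref{eq:ann1} and \eqref{eq:ann2}.

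Thus, the $T'_{\leq j}$ are subpresheaves, and on $M=\mathrm{gr}\,T'$, no generator lowers $h$. It follows that $M^>(a)=0$ if $a$ has level $m$ and $\ell(a)=0$. Now let $a$ have level $m$, with $\ell(a)>0$ and $M(a)\neq0$. Then the innermost line does not enclose $\xi$. Closing it produces a trivial circle in a diagram $b$ of level $m+1$, and $M(b)\to M(a)$ is surjective by \eqref{eq:open}. So $M^>(a)=M(a)$. Lemma \ref{lem:eval} now gives $\Psi M=\cA$.

Finally, for admissible $a$, we have $p+q=d+2\chi+\#\{\times\text{ in }(-\xi,\xi)\}$. By \eqref{eq:N}, $N(\nu)=q$ is therefore equivalent to $\wt\nu=w$.
\end{proof}

\subsection{The generic nilpotent}

\begin{prop}\label{pro:T}
There is an isomorphism $T\cong T'$ which maps $T_{\leq j}$ onto $T'_{\leq j}$, for every $j$.
\end{prop}

\begin{proof}
Filter $T$ by the number of beads. The $k$th layer is the quotient of $S^k(V\otimes V^*)$ by the diagrams having a loop or two beads on one strand. Viewed as morphisms into $(V\otimes V^*)^{\otimes k}$, these are the Brauer diagrams in which some strand has both ends on the target. So the layer is $\bigoplus_{\nu\vdash k}\Delta(\nu,\nu)$. For a set $\mathcal Y$ of partitions, let $T_{\mathcal Y}$ be the image of $\bigoplus_{\nu\in\mathcal Y}Q_\nu$. By \ref{D1}, we find
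\begin{equation}\label{eq:bound}
\dim T_{\mathcal Y}(a)\geq\#\{\nu\in\mathcal Y\mid(\nu,\nu)\text{ orients }a\},
\end{equation}
with equality if $\mathcal Y$ consists of all partitions.

Let $\lambda=\lambda_\kappa$. As $\lambda$ is a rectangle, $c^\lambda_{\zeta\nu}$ equals $1$ if $\zeta$ is the complement of $\nu$ in $\lambda$, and $0$ otherwise. So $Q_\lambda$ is filtered by the $\Delta(\nu,\nu)$ with $\nu\subseteq\lambda$, each occurring once. This has two consequences. Firstly, $Q_\lambda\cong\bigoplus_\gamma R(c_\gamma)$, by \ref{D1}. Secondly, the image of $Q_\lambda$ in $T$ contains those of all $Q_\nu$ with $\nu\subseteq\lambda$, by Proposition \ref{pro:gr}; so \eqref{eq:bound} shows that $Q_\lambda(a)\to T(a)$ is injective, and bijective if $\nu(a)\subseteq(\lambda,\lambda)$.

By \eqref{eq:window}, $T$ and $T'$ are thus isomorphic on each member of an exhausting sequence of finite sets of indecomposable objects. Lemma \ref{lem:limit} gives an isomorphism $T\cong T'$.

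If $R(a)$ is a summand of $Q_\nu$, then $\nu(a)\subseteq(\nu,\nu)$, so all basis vectors of $T'(a)$ have $N\leq N(\nu)$. Since $T'_{\leq j}$ is a subpresheaf, the isomorphism maps $T_{\leq j}$ into it. By \eqref{eq:bound}, it maps onto it.
\end{proof}

\section{The summands are rigid and indecomposable}\label{sec:rigid}

In this section, we prove Theorem \ref{thm:A}. Fix a symmetric core $\gamma$, and let $\cA_\gamma$ be the corresponding block of $\cA$. It carries three additional structures.

Following \cite{GLW}, number the essential circles outwards from $\xi$, and identify the $i$th factor $W$ with the standard $\SL_2$-module $\C^2$, by $v_+\mapsto(1,0)$ and $v_-\mapsto(0,(-1)^i)$. The saddles \eqref{eq:ann2} involve two consecutive essential circles, and up to sign, they are given by the invariant pairing and copairing. Hence, $\SL_2$ acts on $\cA_\gamma$ by $G$-automorphisms, and we define $H_{\gamma,k}$ by
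\[
\cA_\gamma=\bigoplus\nolimits_kS^k\C^2\otimes H_{\gamma,k}.
\]

Next, give $1$, $x$ and $v_\pm$ the degrees $-1$, $1$ and $0$. Then all saddles have degree one, and $\SL_2$ preserves the grading.

Finally, $\langle1,x\rangle=\langle v_+,v_-\rangle=1$, with $1$, $x$ and $v_\pm$ isotropic, defines non-degenerate symmetric forms on the $\cA(a)$. They pair opposite degrees, and opposite saddles are mutually adjoint. The Casimir element of $\mathfrak{sl}_2$ is self-adjoint, so the forms are non-degenerate on the isotypic components.

\begin{defin}
A diagram of level $m$ is \emph{tight} if it is symmetric and every free vertex $u\in(0,\xi)$ is joined to $-u$ by a cup.
\end{defin}

A tight diagram is admissible. Its central cups, that is, those joining $u$ to $-u$, give $f$ trivial circles and all the essential ones. The other cups form mirror pairs, each giving a trivial circle. Hence, $t(a)=\frac12(d+f-e(a))$. Tight diagrams with $e(a)=k$ exist if and only if $0\leq k\leq d-f$ and $k\equiv d-f\pmod2$.

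\begin{lem}\label{lem:split}
If $a$ is admissible and not tight, then some saddle splits off a trivial circle from a component of $a$.
\end{lem}

\begin{proof}
We use induction on the number of cups. A cup between neighbouring free vertices does not obstruct saddles between other arcs. So we may delete trivial circles consisting of such cups, together with their vertices.

Let $f>0$, and let $u$ be the first positive free vertex. If $-u$ and $u$ are joined by a cup, delete this circle and apply induction. Otherwise, the arcs at $\pm u$ are distinct. They are not both rays, as $\ell(a)=0$. The saddle between them joins $-u$ to $u$, and splits off a trivial circle.

Let $f=0$. Since not all cups are central, some cup joins neighbouring free vertices $u,u'$ of the same sign. If $-u$ and $-u'$ are also joined by a cup, delete this circle and apply induction. Otherwise, the arcs at $-u$ and $-u'$ are distinct. If both were rays, they would lie on a line with two caps, which does not enclose $\xi$. So there is a saddle between them, and it splits off the trivial circle through $\pm u,\pm u'$.
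\end{proof}

Such a saddle preserves admissibility and $e$, raises $t$ by one, and is injective on $\cA(a)$. Iterating, we reach a tight diagram. So every admissible $a$ satisfies
\[
e(a)\leq d-f,\qquad e(a)\equiv d-f\ (2),\qquad t(a)\leq\tfrac12(d+f-e(a)).
\]
Since $H_{\gamma,k}(a)\neq0$ requires $e(a)\geq k$, the module $H=H_{\gamma,k}$ is non-zero exactly for $k\leq d-f$, $k\equiv d-f\pmod2$. Its degrees lie between $-\tau$ and $\tau$, where $\tau=\frac12(d+f-k)$. The extreme degrees occur precisely at the tight diagrams with $e(a)=k$.

Let $x_C$ be multiplication by $x$ on the trivial circle $C$, and put $x_C=0$ for the other components. If a saddle merges a trivial circle $C$ with a component $C'$, then its composite with the opposite saddle is $x_C+x_{C'}$. Pass from a cup of $C$ to the cup immediately surrounding it, and so on, and finally to a ray. Consecutive arcs in this chain bound a common region. It follows that
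\begin{equation}\label{eq:dots}
\text{each $x_C$ is a linear combination of composites of two saddles.}
\end{equation}

\begin{lem}\label{lem:socle}
No non-zero homogeneous $\eta\in H(a)$ of degree less than $\tau$ is killed by all saddles.
\end{lem}

\begin{proof}
If $a$ is not tight, apply Lemma \ref{lem:split}. Let $a$ be tight, with $e(a)>k$. Any two consecutive essential circles can be merged by a saddle between their central cups. A tensor in $(\C^2)^{\otimes e(a)}$ killed by all contractions of adjacent factors is symmetric, so has type $e(a)\neq k$. Hence, one of these saddles does not kill $\eta$. Lastly, let $a$ be tight, with $e(a)=k$. Then $H(a)=A^{\otimes\tau}$, so $x_C\eta\neq0$ for some $C$, and \eqref{eq:dots} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The weight $w$ occurs in $S^k\C^2$ if and only if $k\geq|w|$ and $k\equiv w\pmod2$, and then it occurs once. Moreover, $w\equiv d-f\pmod2$. So the decomposition follows from Theorem \ref{thm:model}.

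The saddles generate the radical and have degree one. By Lemma \ref{lem:socle}, a non-zero vector of degree $i$ survives some product of $\tau-i$ saddles. Hence, the socle series of $H$ is the filtration by degree. Taking adjoints in the same lemma, we see that each degree above $-\tau$ is spanned by images of saddles. So the radical series is also the filtration by degree. Thus, $H$ is rigid of Loewy length $2\tau+1$. The formula for $[H:L(a)]_z$ is the graded dimension of $A^{\otimes t(a)}$, times the multiplicity of $S^k\C^2$ in $(\C^2)^{\otimes e(a)}$.

The head and the socle of $H_{\gamma,k}$ consist of modules $L(a)$ with $e(a)=k$. These do not occur in $H_{\gamma,k'}$ for $k'>k$. So there are no non-zero morphisms between the two modules, in either direction.

An endomorphism $\phi$ of $H$ is determined by its action on the spaces $H(a)=A^{\otimes\tau}$, for $a$ tight with $e(a)=k$. By \eqref{eq:dots}, it acts on each by an element of the commutative local algebra $A^{\otimes\tau}$. So $\End_GH$ is commutative. To see that it is local, it suffices to show that the unique eigenvalue of $\phi$ on $H(a)$ is independent of $a$, for then $\phi$ is the sum of a scalar and a nilpotent.

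Such an $a$ is determined by its part to the right of $\xi$. This is an arbitrary diagram on a half-line with $\frac12(d-f-k)$ cups, whose first $k$ rays stand for halves of central cups. By Remark \ref{rm:conn}, we need only compare diagrams $a$ and $b$ whose right parts differ by one saddle. Apply this saddle to the right part of $a$ alone. It merges a trivial circle with another component, giving an admissible diagram $c$. Both $a$ and $b$ arise from $c$ by splitting off a trivial circle. So $H(c)\neq0$ embeds into $H(a)$ and into $H(b)$, compatibly with $\phi$, and the eigenvalues agree.
\end{proof}

\section{The orthosymplectic subgroup}\label{sec:osp}

In this section, we prove Theorem \ref{thm:B}, using the terminology of \S\ref{ss:osp}. For a finite-dimensional projective $P$, put
\[
\Phi(P)=\Hom_K(P,\C)=\Hom_G(P,\cO(G/K)),\qquad\Phi(a)=\Phi(P(a)).
\]

\subsection{Multiplicities}

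\begin{lem}\label{lem:dim}
The dimension of $\Phi(a)$ is $2^{t(a)}$ if $a$ is admissible, and $0$ otherwise.
\end{lem}

\begin{proof}
In the grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, the odd part of $\mathfrak k$ projects isomorphically onto $\mathfrak g_{-1}$. So the Kac module of highest weight $\lambda$, restricted to $K$, is induced from the restriction to $K_0$ of the simple $G_0$-module of highest weight $\lambda$. In particular, it is projective over $K$. By the classical Cartan--Helgason theorem, it has a non-zero $K$-invariant functional, unique up to scalars, if and only if $\lambda_1,\dots,\lambda_m$ are even and $\lambda_{m+2j-1}=\lambda_{m+2j}$ for all $j$.

This condition means that $\I\setminus X$ and $Y$ are both tiled by dominoes $\{u,u+1\}$, where for the first tiling, $u\in\frac{\delta+1}2+2\Z$ far to the right. Superpose the two tilings. A vertex $\times$ is covered by neither, a free vertex by one, and a vertex $\circ$ by both. Starting at a free vertex and following dominoes of the two tilings alternately, we pass over vertices $\circ$ to a neighbouring free vertex. These chains are the caps, and the remaining $\circ$ are covered by coinciding dominoes.

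Hence, the condition holds if and only if the core is tiled and $X\cap Y$ contains exactly one end of each plain cap, and both ends or neither end of each marked cap. By \ref{G2}, $\dim\Phi(a)$ counts those sets which, in addition, contain exactly one end of each cup and no end of a ray. On a circle, there are two solutions if the number of marked caps is even, and none otherwise. On a line, there is one solution if this number is odd, and none otherwise.
\end{proof}

We record the shape of the components. By parity, every cup joins the right end of a cap to the left end of a cap. So a component can be traversed in such a way that all caps are passed from left to right. A cup passed from right to left then surrounds the whole component. Thus, a component consists of caps $D_1<\dots<D_i$, with a cup from the right end of each to the left end of the next, completed by one surrounding cup or by two rays.

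In particular, different lines occupy disjoint intervals, and no saddle involves two of them. So every saddle either \emph{splits}, cutting off a run of consecutive caps of a component as a new circle, or \emph{merges}, and is opposite to a split.

Call an admissible diagram \emph{tight} if each plain cap is alone on a circle, all other circles have two caps, and all lines have one. Then $t(a)=\tau$, where now $\tau=\frac12(d+f)$. Any other admissible diagram splits to an admissible one: cut off a plain cap which is not alone, or else two consecutive marked caps from a component with at least three. Hence, $t(a)\leq\tau$ for all admissible $a$. Since $n=d+\#{\circ}$ is even, we have $d\equiv f\pmod2$ for a tiled core, and admissible diagrams exist if and only if $f\leq d$.

\subsection{Translation functors}

Regard a core as a function on $\I$ with values $1,0,-1$ at the vertices $\times,\bullet,\circ$, where $\bullet$ stands for a free vertex. Let $\Omega$ be the Casimir tensor of the supertrace form. Let $F_uP\subseteq P\otimes V$ and $E_uP\subseteq P\otimes V^*$ be its generalised eigenspaces for the eigenvalues $u-\frac{\delta-1}2$ and $-u-\frac{\delta-1}2$, respectively. On cores, $F_u$ moves one unit from $u$ to $u+1$, and $E_u$ moves one unit from $u$ to $u-1$.

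By \cite{BS2,BS4}, these functors act on projectives by gluing on a planar tangle. There are three cases.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A free vertex is exchanged with a core vertex. The functor is an equivalence of blocks, which preserves the cups and the saddles.
\item\label{T2} Two free vertices are created. The functor inserts a cup joining them, and maps saddles to saddles.
\item\label{T3} Two free vertices disappear. The functor joins them by a cap, producing a diagram $a'$ from $a$. If $a$ has a cup joining them, then $P(a)\mapsto A\otimes P(a')$, and $\End P(a)$ acts as $A\otimes\End P(a')$. If the two arcs are distinct and not both rays, then $P(a)\mapsto P(a')$, and $\End P(a)\to\End P(a')$ is onto. The two opposite saddles which create and destroy that cup are mapped to a split injection $P(a')\to A\otimes P(a')$ and a split surjection in the other direction. All other saddles are mapped to saddles, tensored with $A$ if the cup is present.
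\end{enumerate}

\begin{lem}\label{lem:refl}
We have $\Phi(F_uP)\cong\Phi(E_uP)$, naturally in $P$.
\end{lem}

\begin{proof}
Write $\Omega=\Omega_{\mathfrak k}+\Omega_{\mathfrak p}$, according to $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The $K$-isomorphism $V^*\cong V$ changes the sign of the action of $\mathfrak p$. So it identifies $\Phi(P\otimes V^*)$ with $\Phi(P\otimes V)$, and the two operators induced by $\Omega$ add up to $2\Omega_{\mathfrak k}$. On $K$-invariant functionals, $\Omega_{\mathfrak k}$ acts as minus the Casimir element of $\mathfrak k$ on $V$, which is the scalar $\frac{\delta-1}2$. Hence, the two operators add up to $1-\delta$, as do the two eigenvalues in question.
\end{proof}

We apply this for four patterns of the core of $P$ at the vertices $u-1,u,u+1$:
\[
\begin{array}{c|c|cl|cl}
&P&\multicolumn{2}{c|}{E_uP}&\multicolumn{2}{c}{F_uP}\\\hline
\text{(i)}&{\circ}\,{\bullet}\,{\circ}&{\bullet}\,{\circ}\,{\circ}&\text{\ref{T1}}&{\circ}\,{\circ}\,{\bullet}&\text{\ref{T1}}\\
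\text{(ii)}&{\bullet}\,{\times}\,{\bullet}&{\times}\,{\bullet}\,{\bullet}&\text{\ref{T1}}&{\bullet}\,{\bullet}\,{\times}&\text{\ref{T1}}\\
\text{(iii)}&{\circ}\,{\bullet}\,{\bullet}&{\bullet}\,{\circ}\,{\bullet}&\text{\ref{T1}}&{\circ}\,{\circ}\,{\times}&\text{\ref{T3}}\\
\text{(iv)}&{\circ}\,{\times}\,{\bullet}&{\bullet}\,{\bullet}\,{\bullet}&\text{\ref{T2}}&{\circ}\,{\bullet}\,{\times}&\text{\ref{T1}}
\end{array}
\]
By (i) and (ii), we may move ${\circ}{\circ}$ past a free vertex, and $\times$ past a cap with adjacent ends, without changing $\Phi$. These moves preserve tiled cores and the markings of the caps.

\begin{prop}\label{pro:local}
Let $a$ be admissible.
\begin{enumerate}
\item The image of $\End P(a)$ in $\End\Phi(a)$ is isomorphic to $A^{\otimes t(a)}$, and $\Phi(a)$ is free of rank one over it.
\item A split from $a$ to an admissible diagram $b$ is injective on $\Phi(a)$, and the opposite merge $\Phi(b)\to\Phi(a)$ is surjective.
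\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$, the claim is contained in Lemma \ref{lem:dim}.

Suppose that there is a plain cap. By (i), we may assume that it has the form ${\bullet}{\circ}{\bullet}$. By (iii), $\Phi$ is then the composite of the functor \ref{T3} at this cap with $\Phi$ on a tiled block of atypicality $d-1$. The arcs of an admissible diagram at a plain cap are not both rays. On components, the passage from $a$ to $a'$ removes the circle through the cap if the cap is alone on it, and otherwise straightens out the cap. Both claims now follow from \ref{T3} and the inductive hypothesis.

Suppose that all caps are marked. For (1), choose any cup of $a$ between neighbouring free vertices. For (2), choose such a cup common to $a$ and $b$. This is possible: the run cut off by the split has at least two caps, and the cup linking the first two is unaffected by the split, along with everything it surrounds. By admissibility, the chosen cup links two neighbouring caps $D<D'$.

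By (i) and (ii), we may move all core vertices under $D'$, and all those between $D$ and $D'$, to the right of $D'$. Then (iv) identifies $\Phi$, on the diagrams containing the chosen cup, with $\Phi$ on a tiled block of atypicality $d-1$. Here, $D$, $D'$ and the cup are replaced by a single plain cap, which changes neither admissibility nor $t$. This proves (2). It also shows that $\Phi(a)$ is free of rank one over a subalgebra $A^{\otimes t(a)}$ of the image of $\End P(a)$. That image is commutative, so it equals the subalgebra, which proves (1).
\end{proof}

\subsection{The Loewy series}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $H_\gamma$ be the block of $\cO(G/K)$ with core $\gamma$. We have seen that it is non-zero if and only if $\gamma$ is tiled and $f\leq d$. Let $\mathfrak m$ be the ideal generated by the dots, in the algebra that they generate. It acts on $\Phi(a)$ through the maximal ideal of $A^{\otimes t(a)}$, and it commutes with the saddles. Put
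\[
\Phi^j(a)=\mathfrak m^i\Phi(a),\quad\text{where $i\geq0$ is least with }2i-t(a)\geq j.
\]
Then $\Phi^{-\tau}=\Phi$ and $\Phi^{\tau+1}=0$, and the dimensions of the layers at $a$ are the coefficients of $(z+z^{-1})^{t(a)}$.

Every saddle maps $\Phi^j$ into $\Phi^{j+1}$. For a merge, this is because $t$ drops by one. For a split from $a$ to $b$, the image is a proper submodule of the cyclic module $\Phi(b)$, by dimension, and so lies in $\mathfrak m\Phi(b)$.

Each admissible $a$ is connected to a tight diagram by $\tau-t(a)$ splits. The opposite merges are surjective, and the dots lie in $\rad^2$. Hence, $\mathfrak m^i\Phi(a)$ lies in $\rad^{\,2i+\tau-t(a)}H_\gamma$, and $(\Phi^j)$ is the radical series. Next, a vector in $\mathfrak m^i\Phi(a)\setminus\mathfrak m^{i+1}\Phi(a)$ survives some product of $t(a)-i$ dots, and then the $\tau-t(a)$ splits. So it is not killed by $\rad^{\,\tau-j}$, where $j=2i-t(a)$. Thus, $(\Phi^j)$ is also the socle series.

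By Proposition \ref{pro:local}, an endomorphism of $H_\gamma$ acts on each $\Phi(a)$ by an element of $A^{\otimes t(a)}$. So $\End_GH_\gamma$ is commutative. As before, it remains to see that the eigenvalue on $\Phi(a)$ is independent of $a$. It is preserved by splits, since these are injective, so we need only compare tight diagrams.

These correspond to the cup diagrams with $\frac12(d-f)$ cups whose vertices are the marked caps. If two of the latter differ by a saddle, then both tight diagrams arise by a split from the admissible diagram in which the three or four caps concerned lie on one component. Remark \ref{rm:conn} completes the proof.
\end{proof}

\appendix
\section{Passing to the limit}

\begin{lem}\label{lem:limit}
Let $(Z_i)_{i\geq1}$ be an inverse system of non-empty sets. Assume that each $Z_i$ is a torsor under a linear algebraic group $\Gamma_i$, and that the maps $Z_{i+1}\to Z_i$ are equivariant along morphisms $\Gamma_{i+1}\to\Gamma_i$. Then $\varprojlim Z_i\neq\varnothing$.
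\end{lem}

\begin{proof}
The images of the $Z_j$ in $Z_i$ are orbits of a descending chain of closed subgroups, so they stabilise. The stable images are non-empty and map onto one another.
\end{proof}

In Proposition \ref{pro:T}, $Z_i$ is the set of isomorphisms between the restrictions of $T$ and $T'$ to the $i$th finite set of objects.

\begin{rema}\label{rm:D2}
As far as we use it, \ref{D2} follows from \cite[Theorem 1.1]{BS5} alone. That theorem identifies the two categories on the summands of each mixed tensor power. Apply Lemma \ref{lem:limit} to the sets of such identifications which are the identity on objects. This gives \ref{D2}, except that the unit object is omitted when $\delta=0$.

The omission matters only in the last paragraph of the proof of Proposition \ref{pro:T}, for $\nu=\varnothing$. On the remaining objects, the image of $Q_\varnothing$ in $T$ is generated by the evaluation map in $T(V\otimes V^*)$. This vector spans the radical of that two-dimensional $\End(V\otimes V^*)$-module. So any isomorphism sends it to a multiple of the clockwise circle, which is the basis vector $\varnothing$, as required.
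\end{rema}

\end{document}
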